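\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\omega}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\curl}{\mathrm{curl}\,}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\ordG}{\mathrm{ord}_G}

\begin{document}
\title{Liouville-type theorems for the steady Navier-Stokes equations beyond the Dirichlet class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study steady solutions of the Navier-Stokes equations in $\R^3$ which approach a constant velocity $v_\infty\neq0$ at infinity, without assuming that the Dirichlet integral is finite. We prove that $v\equiv v_\infty$ if $v-v_\infty=O(|x|^{-\beta})$ for some $\beta>\frac14$ in an arbitrarily thin cone around the upstream direction. This halves Finn's classical exponent $\frac12$, below which the nonlinearity is no longer a perturbation of the Oseen equations. A second criterion prescribes a rate for one velocity component only. For a compactly supported force, and for the flow past an obstacle, the same hypotheses imply that the Dirichlet integral is finite, and hence that $v-v_\infty=O(|x|^{-1})$. The proof couples the head pressure with the streamwise vorticity.\\[2mm]
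\noindent{\bf AMS Subject Classification Number:} 35Q30, 35B53, 76D05\\
\noindent{\bf Keywords:} steady Navier-Stokes equations, Liouville theorem, head pressure, physically reasonable solutions
\end{abstract}

\section{Main theorems}

\subsection{The steady Navier-Stokes equations in $\R^3$}

We consider smooth solutions of
\begin{equation}\label{ns}
\left\{\begin{aligned}&(v\cdot\nabla)v=-\nabla p+\Delta v,\\ &\dv v=0\end{aligned}\right.
\end{equation}
in $\R^3$. Whether every bounded solution is constant is an open question; it is the steady case of the Liouville problem in \cite{knss}. Most work concerns solutions which have a limit $v_\infty$ at infinity and satisfy
\begin{equation}\label{diri}
\int_{\R^3}|\nabla v|^2\,dx<\infty .
\end{equation}
For $v_\infty=0$ this is Leray's problem. There $v=0$ is known under additional conditions, such as $v\in L^{\frac92}$ (Galdi \cite{gal}) or $\Delta v\in L^{\frac65}$ (Chae \cite{cha}); see \cite{cw,ktw,lle,ser,wu} for later criteria.

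For $v_\infty\ne0$ there are two classical results. One has $v\equiv v_\infty$ if (\ref{diri}) holds (Babenko \cite{bab}, see also \cite[Chapter X]{gal}), or if
\begin{equation}\label{finn}
v(x)-v_\infty=O(|x|^{-\beta})\quad\mbox{for some }\beta>\tfrac12
\end{equation}
(Finn \cite{fin1,fin2}). Both results treat (\ref{ns}) as a perturbation of the Oseen equations, and $\frac12$ is the limit of that method. Indeed, at distance $|x|$ the transverse length scale of the Oseen operator is $|x|^{1/2}$, so the nonlinear term is as large as the viscous term when $|v-v_\infty|\sim|x|^{-1/2}$. To our knowledge no slower power has been treated.

For $0<\lambda\le1$ let $K$ be the upstream cone consisting of the points $x$ which make an angle at most $\arctan\lambda$ with $-v_\infty$. We assume that one of the following holds as $|x|\to\infty$ {\em within $K$}.
\begin{itemize}
\item[(a)] $v-v_\infty=O(|x|^{-\beta})$ for some $\beta>\frac14$.
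\item[(b)] $v\to v_\infty$, the pressure has a finite limit, and $(v-v_\infty)\cdot v_\infty=O(|x|^{-b})$ for some $b>\frac12$.
\end{itemize}
Outside $K$ we require only
\begin{equation}\label{small}
\limsup_{|x|\to\infty}|v(x)-v_\infty|\le\delta|v_\infty|,
\end{equation}
which is true for every $\delta$ if $v\to v_\infty$.

\begin{theorem}\label{t1}
For every $\lambda\in(0,1]$ there is $\delta>0$ with the following property. Let $v_\infty\ne0$, and let $(v,p)$ be a smooth solution of (\ref{ns}) in $\R^3$ satisfying (\ref{small}) and one of the conditions (a), (b). Then $v\equiv v_\infty$.
\end{theorem}

\noindent{\em Remark 1.1 } In (b) no rate is imposed on the two transverse components. The condition on the pressure holds automatically if $v-v_\infty=O(|x|^{-\varepsilon})$ in $K$ for some $\varepsilon>0$, after making the cone slightly thinner (Lemma \ref{lp}).\\

\noindent{\em Remark 1.2 } The theorem does not settle Leray's problem, since the proof needs $v_\infty\neq0$. We also do not know whether the rate in (a) can be dropped.

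\subsection{The forced equations and the flow past an obstacle}

Next we consider
\begin{equation}\label{fns}
\left\{\begin{aligned}&(v\cdot\nabla)v=-\nabla p+\Delta v+\Phi,\\ &\dv v=0,\end{aligned}\right.
\qquad \Phi\in C_0^\infty(\R^3).
\end{equation}
Finn called a solution {\em physically reasonable} if it satisfies (\ref{finn}), and showed that it then has a paraboloidal wake and obeys $v-v_\infty=O(|x|^{-1})$. Babenko's theorem states that the same is true of every solution with finite Dirichlet integral and limit $v_\infty\ne0$ (\cite{bab}, \cite[Sections X.7, X.8]{gal}). The following theorem extends this conclusion to a larger class. The force may be arbitrarily large.

\begin{theorem}\label{t2}
Let $\lambda$, $\delta$, $v_\infty$ be as in Theorem \ref{t1}, and let $(v,p)$ be a smooth solution of (\ref{fns}) in $\R^3$ satisfying (\ref{small}) and one of the conditions (a), (b). Then $\nabla v\in L^2(\R^3)$, and consequently $v-v_\infty=O(|x|^{-1})$.

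The same conclusions hold outside a large ball for a solution of (\ref{ns}) in an exterior domain, provided its flux through large spheres is zero. This includes the flow past an obstacle with the no-slip condition.
\end{theorem}

\noindent{\em Remark 1.3 } The main step is to show that the vorticity $\om$ decays faster than any power in the upstream cone. Take $v_\infty=(0,0,1)$ and regard $x_3$ as time. The transverse components then approximately solve the two-dimensional Navier-Stokes equations, whose bounded ancient solutions are irrotational by the maximum principle for the vorticity \cite{knss}. We show that the vortex stretching which spoils this principle for $\om_3$ can be written with coefficients {\em quadratic} in $v-v_\infty$. This is why $\frac12$ becomes $\frac14$.\\

\noindent{\em Remark 1.4 } Several ingredients have known origins. The maximum principle for the head pressure goes back to Gilbarg and Weinberger \cite{gw}, and testing with functions of the head pressure is the method of \cite{cha}. The production of streamwise vorticity by the gradient of the head pressure is familiar from the theory of secondary flows \cite{haw}. Writing the source of $\om_3$ as $\dv(v_3\om)$ is standard in one-component regularity criteria \cite{np}. The level set estimate for the Green function is in the spirit of Nash \cite{nas} and Stampacchia \cite{sta}.

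\section{Proof of the Main Theorems}

Throughout this section $(v,p)$ solves (\ref{fns}) and satisfies (\ref{small}) and one of (a), (b). By a rotation and the scaling $v\mapsto cv(c\,\cdot)$ we may assume $v_\infty=e=(0,0,1)$. We write
$$w=v-e,\qquad \om=\curl v,\qquad x=(x',x_3),\qquad K_\mu=\{x:\ |x'|\le-\mu x_3\},$$
so that $K=K_\lambda$. Since $v$ is bounded, all its derivatives are bounded, by the interior estimates for the Stokes system \cite{st}. By interpolation, $\nabla w\to0$ at infinity in each $K_\mu$ with $\mu<\lambda$. The pressure is given, up to a constant, by
\begin{equation}\label{pres}
p=\sum_{j,k}R_jR_k(w_jw_k)+\pi,\qquad \pi=\Delta^{-1}\dv\Phi=O\big((1+|x|)^{-2}\big),
\end{equation}
where $R_j$ are the Riesz transforms (see the Appendix).

We measure upstream decay by
$$\ord(f)=\sup\big\{a\in\R:\ f=O(|x|^{-a})\mbox{ as $|x|\to\infty$ in $K_\mu$, for every }\mu<\lambda\big\}.$$
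Bounded functions have order in $[0,\infty]$, and $\ord(fg)\ge\ord(f)+\ord(g)$. For $y$ in the interior of $K$ put
$$r_y=\tfrac12\mathrm{dist}(y,\partial K),\qquad D_y=B(y,r_y).$$
If $y\in K_\mu$ with $\mu<\lambda$, then $c|y|\le r_y\le\frac12|y|$ and $D_y\subset K_{\mu'}$, where $c>0$ and $\mu'<\lambda$ depend only on $\mu$ and $\lambda$.

The first two lemmas convert upstream decay into global information.

\begin{lemma}\label{le}
If $\delta=\delta(\lambda)$ is small enough and $0<a<\ord(w)$, then for $R\geq1$
\begin{equation}\label{en}
R\int_{B_R}|\nabla w|^2dx+\int_{B_R}|w|^2dx\le C\big(R^{3-2a}+R\|\Phi\|_{L^1}+1\big).
\end{equation}
\end{lemma}

\noindent{\bf Proof } Below $C_0$ depends only on $\lambda$, while $C$ may also depend on the solution, on $a$ and on $\delta$. It suffices to consider large $R$. Let $E(R)$ be the expression in parentheses in (\ref{en}), and set
$$S(R)=\sup_{\rho\ge R}\ \rho^{-3}\int_{B_\rho}|w|^2dx<\infty .$$
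Choose $\eta(x)=\eta_1(x')\eta_2(x_3)$ with nonnegative test functions $\eta_1,\eta_2$ such that
\begin{itemize}
\item $\eta_1=1$ for $|x'|\le1$ and $\eta_1=0$ for $|x'|\ge2$;
\item $\eta_2'\le0$ on $[-4/\lambda,\infty)$, while $\eta_2\ge1$ and $\eta_2'\le-1$ on $[-1,1]$.
\end{itemize}
Then $\partial_3\eta$ is positive only in $K_{\lambda/2}\setminus B_1$. Let $\mathrm{supp}\,\eta\subset B_\Lambda$, $\Lambda=\Lambda(\lambda)$, and $\eta_R(x)=\eta(x/R)$. Testing the equation
$$\partial_3w+(w\cdot\nabla)w+\nabla p=\Delta w+\Phi$$
with $w\eta_R$ gives, for any constant $c_R$,
\begin{align}
&\int|\nabla w|^2\eta_R\,dx-\frac12\int|w|^2\partial_3\eta_R\,dx\nonumber\\
&\qquad=\int\Big[\frac12|w|^2\Delta\eta_R+\Big(\frac12|w|^2+p-c_R\Big)w\cdot\nabla\eta_R+\Phi\cdot w\,\eta_R\Big]dx.\label{loc}
\end{align}
The region where $\partial_3\eta_R>0$ contributes $O(R^{2-2a})$ to the second integral.

Since $|w|\le2\delta$ outside a fixed ball,
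$$\big\||w|^2\big\|_{L^2(B_{2\Lambda R})}\le C+C_0\delta\,(R^3S(R))^{1/2}.$$
In (\ref{pres}) we split $w_jw_k$ into its parts inside and outside $B_{2\Lambda R}$. The first part is estimated by the $L^2$ boundedness of $R_jR_k$. The contribution of the second part has oscillation on $B_{\Lambda R}$ at most
$$C_0R\int_{|z|>2\Lambda R}\frac{|w|^2}{|z|^4}\,dz\le C_0\min\{\delta^2,S(R)\}\le C_0\delta S(R)^{1/2}.$$
As $\pi\in L^2(\R^3)$, we obtain for a suitable $c_R$
$$\|p-c_R\|_{L^2(B_{\Lambda R})}\le C+C_0\delta\,(R^3S(R))^{1/2}.$$
Multiply (\ref{loc}) by $R$, and use these bounds with the Cauchy-Schwarz and Young inequalities. For large $R$, in particular $R\ge1/\delta$, the result is
\begin{equation}\label{abs}
R\int_{B_R}|\nabla w|^2dx+\int_{B_R}|w|^2dx\le C_0\delta R^3S(R)+CE(R).
\end{equation}
The functions $S(R)$ and $R^{-3}E(R)$ are nonincreasing. Dividing by $R^3$ and taking the supremum over larger radii, we get $S(R)\le C_0\delta S(R)+CR^{-3}E(R)$. Fix $\delta$ with $C_0\delta\le\frac12$. Then $R^3S(R)\le CE(R)$, and (\ref{abs}) gives (\ref{en}). $\square$\\

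From now on $\delta$ is the number given by Lemma \ref{le}.

\begin{lemma}\label{lp}
If $\ord(w)>0$, then after adding a constant to $p$ we have
$$\ord(p)\ge2\min\{\ord(w),1\}.$$
\end{lemma}

\noindent{\bf Proof } Let $0<a<\min\{\ord(w),1\}$. By Lemma \ref{le}, $\int_{B_R}|w|^2\le CR^{3-2a}$. Hence the singular integral in (\ref{pres}) converges absolutely at infinity, and up to a constant
$$p(y)=-\frac13|w(y)|^2+\mathrm{p.v.}\int\sum_{j,k}\mathcal K_{jk}(y-z)(w_jw_k)(z)\,dz+\pi(y),$$
where $\mathcal K_{jk}$ is homogeneous of degree $-3$ with mean zero on spheres. Let $y\in K_\mu$, $\mu<\lambda$, be large. The region $|y-z|<|y|^{-2}$ contributes $O(|y|^{-2})$, because $\nabla w$ is bounded. The rest of $D_y$ contributes $O(|y|^{-2a}\log|y|)$. The complement of $D_y$ contributes at most
$$C\int\frac{|w(z)|^2}{(|y|+|z|)^3}\,dz\le C|y|^{-2a}.\qquad\square$$

Thus $p$ has a limit in the cones $K_\mu$ in case (a) as well. In both cases we normalize this limit to be zero.

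We now turn to the operator
$$L=-\Delta+v\cdot\nabla .$$
Let $G=G_y\geq 0$ be its Dirichlet Green function in $D_y$, so that $-\Delta G-v\cdot\nabla G$ is the Dirac mass at $y$. For smooth $f$,
\begin{equation}\label{rep}
f(y)=\int_{D_y}G\,Lf\,dx+\int_{\partial D_y}f\,d\nu_y,
\end{equation}
where $\nu_y$ is a probability measure. For large $y\in K_\mu$ we have $Lx_3=v_3\ge\frac12$ in $D_y$. Hence (\ref{rep}) with $f=x_3$ gives
\begin{equation}\label{time}
\int_{D_y}G\,dx\le2r_y\le|y|.
\end{equation}
For a bounded function $g$ define
$$[g]_y=\Big(\int_{D_y}G_y|g|^2dx\Big)^{1/2},\qquad \ordG(g)=\ord\big(y\mapsto[g]_y\big).$$
By (\ref{time}) and the definitions,
\begin{equation}\label{rules}
\ordG(g)\ge\ord(g)-\tfrac12,\qquad \ordG(fg)\ge\ord(f)+\ordG(g).
\end{equation}

\begin{lemma}\label{lg}
Let $f$ be smooth and tend to zero at infinity in each $K_\mu$, $\mu<\lambda$. Suppose that the relations below hold for large $|x|$ in each of these cones, with $F$ and $g$ smooth and bounded there.
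\begin{itemize}
\item[(i)] If $Lf\le F$, then $\ord(f_+)\ge\ord(F)-1$, where $f_+=\max\{f,0\}$.
\item[(ii)] If $Lf=\dv g$, then $\ord(f)\ge\ordG(g)$ and $\ordG(\nabla f)\ge\ordG(g)$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof } Fix $0<\mu<\lambda$, and let $y\in K_\mu$ be large.

{\em Step 1. The measure $\nu_y$ is concentrated upstream of $y$.} Put
$$s(x)=\frac\mu2(x_3-y_3)+\big(A^2+|x'-y'|^2\big)^{1/2},\qquad A=\frac{16}\mu,\qquad\kappa=\frac\mu{32}.$$
Then $|\nabla s|\le2$ and $\Delta s\le2/A$. Since $|w|\le\mu/8$ in $D_y$,
$$Le^{\kappa s}=\kappa e^{\kappa s}\big(v\cdot\nabla s-\Delta s-\kappa|\nabla s|^2\big)\ge\kappa e^{\kappa s}\Big(\frac\mu2-2|w|-\frac2A-4\kappa\Big)\ge0.$$
By (\ref{rep}), $\int e^{\kappa s}d\nu_y\le e^{\kappa A}$. On $\partial D_y\setminus(y+K_\mu)$ we have $s\ge\mu r_y/3$, so this set has $\nu_y$-measure at most $Ce^{-c|y|}$. The remaining points $x\in\partial D_y$ lie in $K_\mu$ and satisfy $|x_3|\ge(1+c)|y_3|$.

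Suppose now that $\int G_y\,Lf\,dx\le C|y|^{-a}$ for large $y\in K_\mu$, where $a>0$. Let
$$m(t)=\sup\{f_+(x):\ x\in K_\mu,\ |x_3|\ge t\}.$$
Then (\ref{rep}) gives $m(t)\le m((1+c)t)+Ct^{-a}$ for large $t$. Since $m(t)\to0$, iteration yields $m(t)\le Ct^{-a}$. Together with (\ref{time}) this proves (i); the assertion is trivial if $\ord(F)\le1$.

{\em Step 2. An estimate of $\nabla G$.} Test the equation for $G$ with $\min\{G,t\}$. The drift term vanishes because $\dv v=0$, and we find
\begin{equation}\label{level}
\int_{\{G<t\}}|\nabla G|^2dx=t\qquad\mbox{for all }t>0.
\end{equation}
By the Sobolev inequality, it follows that $|\{G>t\}|\le Ct^{-3}$. For $0<\tau<1$, identity (\ref{level}) and the Cauchy-Schwarz inequality give
\begin{gather*}
\int_{\{G<\tau\}}|\nabla G|\,dx\le|D_y|^{1/2}\tau^{1/2},\qquad
\int_{\{\tau\le G\le1/\tau\}}\frac{|\nabla G|^2}{G}\,dx=2\log\frac1\tau,\\
\int_{\{G>1/\tau\}}|\nabla G|\,dx\le C\sum_{j\ge0}\Big(\frac{2^j}\tau\Big)^{1/2}\Big(\frac{2^j}\tau\Big)^{-3/2}\le C\tau .
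\end{gather*}
Choosing $\tau=|y|^{-2N-3}$, we obtain for every $N\geq1$
\begin{equation}\label{grad}
\int_{D_y}|g||\nabla G|\,dx\le C_N\big((\log|y|)^{1/2}[g]_y+|y|^{-N}\big).
\end{equation}

{\em Step 3. Proof of (ii).} We have $\int G\,Lf\,dx=-\int g\cdot\nabla G\,dx$. Therefore (\ref{grad}) and Step 1, applied to $\pm f$, give $\ord(f)\ge\ordG(g)$. Next,
$$L\Big(\frac{f^2}2\Big)=-|\nabla f|^2-g\cdot\nabla f+\dv(fg).$$
Inserting this in (\ref{rep}), we get
$$[\nabla f]_y^2\le\frac12\sup_{D_y}f^2+[g]_y[\nabla f]_y+\sup_{D_y}|f|\int_{D_y}|g||\nabla G|\,dx .$$
By (\ref{grad}) and the bound just proved for $f$, this implies $\ordG(\nabla f)\ge\ordG(g)$. $\square$\\

The head pressure
$$Q=p+\frac12|v|^2-\frac12=p+w_3+\frac12|w|^2$$
tends to zero at infinity in each $K_\mu$, $\mu<\lambda$. Outside the support of $\Phi$ we have the usual identities
\begin{equation}\label{eqs}
LQ=-|\om|^2,\qquad L\om_j=\om\cdot\nabla w_j=\dv(w_j\om),\qquad Lw_3=-\dv(pe),
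\end{equation}
and $\nabla Q=v\times\om+\Delta v$. Take the vector product of $e$ with the last identity, and set $\om'=(\om_1,\om_2,0)$. This gives
\begin{equation}\label{hor}
\om'=e\times r-e\times\nabla Q,\qquad r=w\times\om-\curl\om .
\end{equation}

\begin{proposition}\label{p1}
We have $\ord(Q)=\ord(\om)=\infty$.
\end{proposition}

\noindent{\bf Proof } Let $H=\ord(Q)\ge0$. By (\ref{rep}) and (\ref{eqs}),
$$[\om]_y^2=\int Q\,d\nu_y-Q(y)\le2\sup_{D_y}|Q|.$$
Hence
\begin{equation}\label{kato}
\ordG(\om)\ge\frac H2 .
\end{equation}
If $H=\infty$, then (\ref{kato}) and Lemma \ref{lg}(ii), applied to each $\om_j$, give $\ord(\om)=\infty$. So we assume $H<\infty$ and derive a contradiction.

{\em Step 1. The streamwise vorticity controls the head pressure.} We claim that
\begin{equation}\label{one}
H\ge2\,\ord(\om_3)-1 .
\end{equation}
Where $|w|\le\frac14$, formula (\ref{hor}) and the inequality $|\curl\om|\le\sqrt2|\nabla\om|$ imply
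\begin{equation}\label{om}
|\om|^2\le8\big(\om_3^2+|\nabla Q|^2+|\nabla\om|^2\big).
\end{equation}
Define
$$\Psi=\frac{e^{-48Q}-1}{48}+12|\om|^2 .$$
From (\ref{eqs}),
$$L\Psi\le e^{-48Q}\big(|\om|^2-48|\nabla Q|^2\big)-24|\nabla\om|^2+24|\nabla w||\om|^2 .$$
For large $|x|$ in $K_\mu$ we have $\frac12\le e^{-48Q}\le2$ and $24|\nabla w|\le1$. Thus, by (\ref{om}),
$$L\Psi\le3|\om|^2-24|\nabla Q|^2-24|\nabla\om|^2\le24\,\om_3^2 .$$
Lemma \ref{lg}(i) gives $\ord(\Psi_+)\ge2\,\ord(\om_3)-1$. It also gives $\ord(Q_+)=\infty$, since $LQ\le0$. As $-Q\le\Psi$, the claim (\ref{one}) follows.

{\em Step 2. The case (b).} Here $L\om_3=\dv(w_3\om)$ and $\ord(w_3)\ge b$. By Lemma \ref{lg}(ii), (\ref{rules}) and (\ref{kato}),
$$\ord(\om_3)\ge b+\frac H2 .$$
Then (\ref{one}) gives $H\ge H+2b-1>H$, a contradiction.

{\em Step 3. The case (a).} We may assume $\frac14<\beta<1$. By Lemma \ref{lp}, $\ord(p)\ge2\beta$. Applying Lemma \ref{lg}(ii) to the last two equations in (\ref{eqs}), and using (\ref{rules}) and (\ref{kato}), we obtain
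\begin{equation}\label{aux}
\ordG(\nabla\om)\ge\beta+\frac H2,\qquad \ordG(\nabla w_3)\ge2\beta-\frac12>0 .
\end{equation}

The coefficient $w_3$ in the equation
$$L\om_3=\partial_3(w_3\om_3)+\dv(w_3\om')$$
decays too slowly for the argument of Step 2, so we rewrite both terms. For any function $f$,
$$\partial_3f=Lf+\dv(\nabla f-fw).$$
We use this with $f=w_3\om_3$. For the second term we use (\ref{hor}), the relation $w_3=Q-(p+\frac12|w|^2)$, and the cancellation
$$\dv(Q\,e\times\nabla Q)=0 .$$
They give
$$\dv(w_3\om')=\dv\Big(w_3\,e\times r+\big(p+\tfrac12|w|^2\big)\,e\times\nabla Q\Big).$$
Altogether,
\begin{equation}\label{null}
L\big((1-w_3)\om_3\big)=\dv g,
\end{equation}
where
$$g=\nabla(w_3\om_3)-w_3\om_3\,w+w_3\,e\times r+\big(p+\tfrac12|w|^2\big)\,e\times\nabla Q .$$
Since $|r|\le C(|w||\om|+|\nabla\om|)$ and $|\nabla Q|\le C(|\om|+|\nabla\om|)$,
$$|g|\le|\om_3||\nabla w_3|+C\big(|w|^2+|p|\big)|\om|+C\big(|w|+|p|\big)|\nabla\om| .$$
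We estimate the three terms by (\ref{rules}), (\ref{kato}) and (\ref{aux}). The function $(1-w_3)\om_3$ has the same order as $\om_3$, so Lemma \ref{lg}(ii) applied to (\ref{null}) yields
$$\ord(\om_3)\ge\ordG(g)\ge\min\Big\{\ord(\om_3)+2\beta-\frac12,\ 2\beta+\frac H2\Big\}.$$
By (\ref{one}) the order of $\om_3$ is finite. As $2\beta-\frac12>0$, it follows that
$$\ord(\om_3)\ge2\beta+\frac H2 .$$
Then (\ref{one}) gives $H\ge H+4\beta-1>H$, again a contradiction. $\square$\\

\noindent{\bf Proof of Theorems \ref{t1} and \ref{t2} } By Proposition \ref{p1}, $\ord(\om)=\infty$. Interpolation with the bound on $\nabla^2\om$ gives $\ord(\nabla\om)=\infty$, and hence $\ord(\Delta w)=\infty$. The interior estimate
$$|\nabla w_3(y)|\le\frac C{r_y}\sup_{D_y}|w_3|+Cr_y\sup_{D_y}|\Delta w_3|$$
shows that $\ord(\nabla w_3)\ge\ord(w_3)+1$. In both cases (a) and (b), $\ord(w_3)>0$. We integrate the identity
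$$\partial_3w=\nabla w_3+\om\times e$$
along the ray $\{y-te:\ t\ge0\}$. For $y\in K_\mu$ this ray stays in $K_\mu$, and $w$ tends to zero on it. Thus
$$\ord(w)\ge\ord(w_3)>0 .$$
On the other hand $w_3=Q-p-\frac12|w|^2$, with $\ord(Q)=\infty$. By Lemma \ref{lp},
$$\ord(w)\ge\ord(w_3)\ge2\min\{\ord(w),1\}.$$
Since $\ord(w)>0$, this forces $\ord(w)\ge2$. Lemma \ref{le} with $a=\frac32$ now gives
$$\int_{B_R}|\nabla v|^2dx\le C\Big(\|\Phi\|_{L^1}+\frac1R\Big)\qquad\mbox{for all }R\ge1 .$$

If $\Phi=0$, we let $R\to\infty$ and find that $v$ is constant, so $v\equiv v_\infty$. This proves Theorem \ref{t1}.

For general $\Phi$ we obtain $\nabla v\in L^2(\R^3)$. A solution with finite Dirichlet integral has a uniform limit at infinity \cite[Theorem X.5.1]{gal}. This limit is $v_\infty$, because $v\to v_\infty$ in $K$. Babenko's theorem then gives $v-v_\infty=O(|x|^{-1})$. The case of an exterior domain is reduced to (\ref{fns}) in the Appendix. This proves Theorem \ref{t2}. $\square$

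\appendix
\section{Appendix: the pressure and exterior domains}

We first verify (\ref{pres}). Since $w$ is bounded,
$$p_0=\sum_{j,k}R_jR_k(w_jw_k)+\pi$$
is defined up to a constant as a function in $BMO(\R^3)$, and $\Delta p_0=\Delta p$. Therefore
$$\nabla(p-p_0)=\Delta w-\partial_3w-\dv(w\otimes w)+\Phi-\nabla p_0$$
is harmonic. Its value at a point $x_0$ equals its integral against $R^{-3}\chi((x-x_0)/R)$, where $\chi$ is a radial test function with integral one. After integration by parts, each term on the right contributes $O(1/R)$ as $R\to\infty$. Hence $p-p_0$ is constant.

Next, let $(v,p)$ be a smooth solution of (\ref{ns}) in $\{|x|>R_0\}$ with zero flux through large spheres. Choose a smooth function $\chi$ equal to $0$ for $|x|\le2R_0$ and to $1$ for $|x|\ge3R_0$. The flux condition means that $\int v\cdot\nabla\chi\,dx=0$. By Bogovskii's construction \cite[Section III.3]{gal} there is $z\in C_0^\infty(\{R_0<|x|<4R_0\})$ with $\dv z=v\cdot\nabla\chi$. The pair $(\chi v-z,\chi p)$ is smooth in $\R^3$ and coincides with $(v,p)$ for $|x|\ge4R_0$. It solves (\ref{fns}) with some $\Phi\in C_0^\infty(\R^3)$, so the first part of Theorem \ref{t2} applies to it.

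\end{document}
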